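\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lep}{\mathcal{L}_\ep}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\sigmab}{\boldsymbol{\sigma}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}

\title[A short construction of diatomic FPUT nanopterons]
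{A short construction of diatomic Fermi-Pasta-Ulam-Tsingou solitary waves
with ripples at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faver and Wright proved that a diatomic Fermi-Pasta-Ulam-Tsingou (FPUT)
lattice carries nanopterons at all slightly supersonic speeds. These waves
consist of a Korteweg-de Vries (KdV) core and a periodic ripple that is small
beyond all orders. We give a short, self-contained proof of their theorem,
including its estimates and its uniqueness statement. We do not diagonalize
the system, and we first solve for the ripple as a function of the core. What
remains is one equation, a small perturbation of the KdV profile equation,
which is controlled by one multiplier estimate. The same symbol bounds show
that the ripple is exponentially small.
\end{abstract}

\maketitle

A diatomic FPUT lattice is a chain of particles on a line, indexed by
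$j\in\Z$, whose masses $m_j$ equal $m_1$ for odd $j$ and $m_2$ for even $j$.
We take $m_1>m_2>0$. Neighbors are joined by identical springs of rest length
$l_s$, whose tension at extension $s$ is $k_ss+b_ss^2$, with $k_s>0$ and
$b_s\ne0$. The positions $y_j(\bar t)$ obey
\begin{equation}\label{newton}
m_j\frac{d^2y_j}{d\bar t^{\,2}}=k_s(s_j-s_{j-1})+b_s(s_j^2-s_{j-1}^2),
\qquad s_j:=y_{j+1}-y_j-l_s .
\end{equation}

With equal masses the chain has solitary waves \cite{FWa}, and Friesecke and
Pego \cite{FP} obtained the small ones by perturbing the KdV solitary wave.
Unequal masses add an optical branch to the dispersion relation. That branch
contains a linear wave of every phase speed, so a would-be solitary wave is
always in resonance with one of them. Faver and Wright \cite{FW} adapted the
method of Beale \cite{Be} and of Amick and Toland \cite{AT} to this situation
and found a \emph{nanopteron}, in the terminology of \cite{Bo}.

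\begin{theorem}[Faver and Wright]\label{informal}
Let $c_{sound}:=\sqrt{2k_s/(m_1+m_2)}$. For every sufficiently small $\mu>0$,
\eqref{newton} has a traveling wave of speed $c_{sound}+\mu$ whose spring
extensions are the sum of a core and a ripple. The core is exponentially
localized and is a small perturbation of a KdV $\sech^2$ profile with height of
order $\mu$ and width of order $\mu^{-1/2}$. The ripple is periodic with
frequency of order one, and its amplitude is $O(\mu^r)$ for every $r$.
\end{theorem}

The proof in \cite{FW} diagonalizes the traveling wave equations, constructs
periodic solutions by a quantitative bifurcation argument, and then iterates a
modified system for the two components of the core and the amplitude of the
ripple. Ten error terms are estimated, in three rounds. The scheme has been
carried to spring dimers \cite{Fa} and small mass ratios \cite{HW}, and
periodic waves in general dimers are treated in \cite{FHW}. It has been
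streamlined for scalar equations by Johnson and Wright \cite{JW} and, most
recently, by Faver \cite{Fa26}.

The other route to long diatomic nanopterons is spatial dynamics. Faver and
Hupkes \cite{FH} reduce the problem to the theory of Lombardi \cite{Lo} and
obtain nonzero ripples that can be exponentially small. Deng and Sun \cite{DS}
give an argument shorter than that of \cite{FW}, based on a center manifold
reduction and a normal form. Their ripples are algebraically small, and they
indicate how to adapt the method to ripples that are small beyond all orders.
The main theorems of \cite{FH,DS} prescribe the amplitude of the ripple, solve
for a phase shift, and make no assertion of uniqueness.

The purpose of this article is to prove the full result of \cite{FW} in a few
pages. Write $\ep\sim\mu^{1/2}$ for the long wave parameter. Three
observations account for the savings. First, Cramer's rule writes the problem
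as $\theta=M_\ep\theta^2$ with an explicit matrix symbol $M_\ep$. This symbol
has two real poles, but an exponentially weighted norm sees it only on two
lines off the real axis, and there it is within $O(\ep)$ of the KdV symbol
$M_0$. Second, the periodic problem is regular at $\ep=0$, so the ordinary
implicit function theorem gives estimates that are uniform in $\ep$. Third, the
solvability condition created by the poles is monotone in the amplitude of the
ripple. Each candidate core $u$ therefore determines its own ripple, and we are
left with the single equation $u=M_0u^2+O(\ep)$. No projection, modified system
or center manifold is needed.

Several ideas are borrowed. The core-plus-ripple ansatz, the use of the
solvability condition to select the amplitude, and the treatment of real poles
in weighted spaces come from \cite{Be,AT,FW}. The cancellation at wavenumber
zero and the inversion of the KdV linearization come from \cite{FP}. The
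closest antecedent of our first observation is \cite{Fa26}, where the main
linear operator for a singularly perturbed KdV equation is viewed as a
perturbation of that linearization. The symmetry and the derivative bound
behind Lemma~\ref{dispersion} are in \cite{FW}, and the periodic solutions
bifurcate as in \cite{CR}. Contracting a bounded set in a weaker norm is a
standard device \cite{Ka}, used for nanopterons in \cite{FW,JW}. We quote no
result from any of these papers. Our tools are the implicit function and
contraction mapping theorems, the Fredholm alternative, basic facts about
Sobolev spaces and the Paley-Wiener theorem.

Here is the plan.
\begin{itemize}
\item Sections \ref{ND} and \ref{TW} derive the traveling wave equations and
the symbol $M_\ep$. Section~\ref{LW} compares it with $M_0$.
\item Section \ref{PS} constructs the ripples.
\item Section \ref{NE} reduces the problem to one equation for the core.
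\item Section \ref{EU} states the key estimates and deduces Theorem \ref{main}
and Corollary \ref{descaled}, the precise forms of Theorem \ref{informal}.
\item Sections \ref{KP} and \ref{SY} prove the key estimates and the two lemmas
on symbols.
\item Section \ref{CQ} adds an exponential bound on the ripple, which is not
needed for the rest.
\end{itemize}

\section{Nondimensionalization and relative displacements}\label{ND}

Put $w:=m_1/m_2>1$, $t:=\sqrt{k_s/m_1}\,\bar t$ and $r_j:=(b_s/k_s)s_j$. With
$F_j:=r_j+r_j^2$, \eqref{newton} becomes
\begin{equation}\label{lattice}
\ddot r_j=\begin{cases}
-(1+w)F_j+wF_{j+1}+F_{j-1},& j\text{ odd},\\
-(1+w)F_j+F_{j+1}+wF_{j-1},& j\text{ even}.
\end{cases}
\end{equation}
The positions are recovered from a solution of \eqref{lattice} by integrating
\eqref{newton} for $j=0$ and summing the spring lengths. In the new units the
speed of sound is $c_w:=\sqrt{2w/(1+w)}$.

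\section{The traveling wave equations}\label{TW}

\subsection{Long wave scaling}
Let $c^2=c_w^2+\ep^2$. We seek $r_j(t)=\ep^2\theta_1(\ep(j-ct))$ for odd $j$
and $r_j(t)=\ep^2\theta_2(\ep(j-ct))$ for even $j$. Write
$\theta=(\theta_1,\theta_2)$, $D=-i\partial_X$ and
$\hat f(K)=\int f(X)e^{-iKX}dX$. Products of vector-valued functions are taken
componentwise, unless a dot indicates the scalar product. Then \eqref{lattice}
is equivalent to
\begin{equation}\label{tw}
\Lep\theta=\ep^2L(\ep D)\theta^2,\qquad \Lep:=c^2\ep^2D^2-L(\ep D),
\end{equation}
where
\[
L(k):=\begin{bmatrix}1+w&-\beta(k)\\-\beta(-k)&1+w\end{bmatrix},
\qquad \beta(k):=we^{ik}+e^{-ik}.
\]

\subsection{Symmetry and the dispersion relation}
Call $f:\R\to\R^2$ \emph{symmetric} if $f_2(X)=f_1(-X)$. Products of symmetric
functions are symmetric. A real $f$ is symmetric exactly when its Fourier
transform, or its sequence of Fourier coefficients, takes values in the real
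plane
\[
V:=\{(z,\bar z):z\in\C\}\subset\C^2 .
\]
For real $k$ we have $L(k)V\subset V$ and $L(-k)=\overline{L(k)}$, so
$L(\ep D)$ preserves symmetry. The multipliers $M_\ep$, $M_0$ and $T$ below do
so for the same reason. \emph{The spaces $H^r_\per$ and $H^r_q$ in which we
work consist of symmetric functions.}

For real $k$ the matrix $L(k)$ is Hermitian, with distinct eigenvalues
$\lambda_\pm(k):=1+w\pm|\beta(k)|$. The Hermitian product is real on $V$, and
$L(k)$ restricts to a self-adjoint map of $V$ with the same eigenvalues. We may
thus fix a unit eigenvector $\eb(k)\in V$ for the optical eigenvalue
$\lambda_+(k)$ that is smooth in $k$. The next lemma is proved in
Section~\ref{SY}.

\begin{lemma}\label{dispersion}
The even functions $\xi_\pm(k):=c^2k^2-\lambda_\pm(k)$ have positive derivative
for $k>0$. The only real zero of $\xi_-$ is $0$. The real zeros of $\xi_+$ are
two simple ones, $\pm k_\ep$, and $k_\ep>0$ is smooth in $\ep$. All of this
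includes the case $\ep=0$.
\end{lemma}

The resonant wavenumber in the long wave variable is $K_\ep:=k_\ep/\ep$. The
corresponding solution of $\Lep\nu=0$ is
\[
\nu_\ep(X):=\nb_{k_\ep}(K_\ep X),\qquad\text{where}\quad
\nb_\omega(y):=\eb(\omega)e^{iy}+\overline{\eb(\omega)}e^{-iy}.
\]

\subsection{The symbol}
Every $2\times2$ matrix satisfies
$(\lambda-L)^{-1}L=(\lambda L-\det L)/(\lambda^2-\lambda\tr L+\det L)$. Here
$\tr L=2(1+w)$ and $\det L=4w\sin^2k$. Taking $\lambda=c^2k^2$ and cancelling
$k^2$, we get $(c^2k^2-L(k))^{-1}L(k)=N(k)/\Delta(k)$, where
\begin{equation}\label{ND def}
\begin{split}
N(k)&:=c^2L(k)-4w\sinc^2(k)\,I,\\
\Delta(k)&:=c^4k^2-2(1+w)c^2+4w\sinc^2(k),
\end{split}
\end{equation}
and $\sinc k:=k^{-1}\sin k$. Both functions are entire, and
$k^2\Delta=\xi_-\xi_+$ on $\R$. Formally, then, \eqref{tw} reads
\[
\theta=M_\ep\theta^2,\qquad M_\ep(K):=\ep^2N(\ep K)/\Delta(\ep K).
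\]
We use the same letter for a symbol and its Fourier multiplier.

\section{The long wave limit}\label{LW}

Define
\[
M_0(K):=\frac{c_w^2P}{1+\alpha K^2},\qquad
P:=\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix},\qquad
\alpha:=\frac{c_w^2(1-w+w^2)}{3(1+w)^2}>0.
\]
The KdV profile equation $\alpha\sigma''-\sigma+c_w^2\sigma^2=0$ has the
solution
\[
\sigma(X):=\frac{3}{2c_w^2}\sech^2\Big(\frac{X}{2\sqrt\alpha}\Big),
\]
and so $\sigmab:=(\sigma,\sigma)$ satisfies $\sigmab=M_0\sigmab^2$. The
following comparison is also proved in Section \ref{SY}.

\begin{lemma}\label{symbol}
Let $0<q<\alpha^{-1/2}$. There is $C>0$ such that the following hold for all
small $\ep>0$. In the strip $|\Im K|\le q$, the symbol $M_\ep$ is holomorphic
except for at most simple poles at $\pm K_\ep$, and it is bounded outside any
neighborhood of these points. On the lines $\Im K=\pm q$,
\begin{equation}\label{lines}
|M_\ep(K)-M_0(K)|\le C\ep\qquad\text{and}\qquad |M_\ep(K)|\le\frac{C}{1+|K|}.
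\end{equation}
\end{lemma}

From now on $q\in(0,\alpha^{-1/2})$ is fixed. Constants $C$ depend only on $w$
and $q$, and constants $C_r$ also on $r$. No smallness condition on $\ep$ will
depend on $r$.

\section{Periodic solutions}\label{PS}

Let $H^r_\per$ be the Sobolev space of symmetric $2\pi$-periodic functions
$\Phi(y)=\sum_n\Phi_ne^{iny}$. We look for solutions of \eqref{tw} of the form
$\Phi(\omega X/\ep)$. The mean of a symmetric function is a multiple of
$(1,1)$, which $L(0)$ annihilates, so the zeroth Fourier mode of \eqref{tw}
holds automatically. As in \cite{FW}, we fix the mean by reading
$\theta=M_\ep\theta^2$ at $K=0$:
\begin{equation}\label{mean}
\Phi_0=c_w^2(\Phi^2)_0 .
\end{equation}

\begin{theorem}\label{periodic}
There are $\ep_0,a_0,\delta_0>0$ and, for $0<\ep\le\ep_0$ and $|a|\le a_0$,
smooth solutions $\phi^a_\ep(X)=a\Psi^a_\ep(\omega^a_\ep X/\ep)$ of \eqref{tw}
and \eqref{mean}, with $\Psi^a_\ep\in H^2_\per$, that have these properties.
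\begin{enumerate}[(i)]
\item $|\omega^a_\ep-k_\ep|\le C\ep^2|a|$, and
$\|\phi^a_\ep\|_{W^{r,\infty}}\le C_r|a|\ep^{-r}$ for all $r\ge0$.
\item $\phi^a_\ep(X)$ is $C^1$ in $a$, and
$|\partial_a\phi^a_\ep(X)-\nu_\ep(X)|\le C|a|(1+|X|)$.
\item If $\Phi(\omega X/\ep)$ solves \eqref{tw} and \eqref{mean}, and
$\|\Phi\|_{H^2_\per}+|\omega-k_0|\le\delta_0$, then it equals $\phi^a_\ep$ for
some $a$ with $|a|\le C\|\Phi\|_{H^2_\per}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\ep,\omega)$ be near $(0,k_0)$. For $n\ge1$, the $n$th mode of \eqref{tw}
is
\[
(c^2n^2\omega^2-L(n\omega))\Phi_n=\ep^2L(n\omega)(\Phi^2)_n .
\]
By Lemma \ref{dispersion} we can solve for every component of every $\Phi_n$
except the real number $a:=\eb(\omega)^*\Phi_1$. So \eqref{tw} and \eqref{mean}
are equivalent to
\begin{equation}\label{LS}
\Phi=a\nb_\omega+T\Phi^2,\qquad
a\,\xi_+(\omega)=\ep^2\lambda_+(\omega)\,\eb(\omega)^*(\Phi^2)_1 ,
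\end{equation}
where $T$ multiplies the $n$th mode by $T_n$, with $T_{-n}=\overline{T_n}$ and
\[
T_0=c_w^2,\qquad
T_1=\frac{\ep^2\lambda_-(\omega)}{\xi_-(\omega)}
\big(I-\eb(\omega)\eb(\omega)^*\big),\qquad
T_n=\frac{\ep^2N(n\omega)}{\Delta(n\omega)}\quad(n\ge2).
\]
Nothing here is singular at $\ep=0$. Indeed, for real $k\ge\frac32k_0$, Lemma
\ref{dispersion} and \eqref{ND def} give $\Delta(k)\ge k^2/C$. Hence $N/\Delta$
and its derivatives in $(\ep,k)$ up to order two are $O(k^{-2})$ there. It
follows that $T:H^r_\per\to H^{r+2}_\per$ is uniformly bounded. It also follows
that the derivatives of $T_n$ in $(\ep,\omega)$ up to order two are bounded
uniformly in $n$, so $T$ is a $C^1$ function of $(\ep,\omega)$ with values in
the bounded operators on the algebra $H^2_\per$.

Put $\Phi=a\Psi$ in \eqref{LS} and divide by $a$:
\begin{equation}\label{IFT}
\Psi=\nb_\omega+aT\Psi^2,\qquad
\xi_+(\omega)=\ep^2a\,\lambda_+(\omega)\,\eb(\omega)^*(\Psi^2)_1 .
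\end{equation}
At $a=0$ this system has the solution $(\Psi,\omega)=(\nb_{k_\ep},k_\ep)$. Its
derivative in $(\Psi,\omega)$ there is triangular, with diagonal entries $I$
and $\xi_+'(k_\ep)>0$. The implicit function theorem at $(\ep,a)=(0,0)$ gives a
locally unique solution $(\Psi^a_\ep,\omega^a_\ep)\in H^2_\per\times\R$ that is
$C^1$ in $(\ep,a)$, with bounded derivatives.

The first equation in \eqref{IFT} bounds $\Psi^a_\ep$ in every $H^r_\per$, by
induction on $r$. Differentiating the second gives
$|\partial_a\omega^a_\ep|\le C\ep^2$. This proves (i). For (ii), put
$y=\omega^a_\ep X/\ep$ and write
\[
\partial_a\phi^a_\ep(X)=\Psi^a_\ep(y)+a(\partial_a\Psi^a_\ep)(y)
+a\ep^{-1}X(\partial_a\omega^a_\ep)(\Psi^a_\ep)'(y).
\]
Since $H^2_\per\subset C^1$, the last two terms are $O(|a|(1+|X|))$. So is the
difference between the first term and $\Psi^0_\ep(K_\ep X)=\nu_\ep(X)$.

For (iii), \eqref{LS} gives $\|\Phi-a\nb_\omega\|\le C\|\Phi\|^2$ in
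$H^2_\per$. When $\delta_0$ is small, $|a|$ and $\|\Phi\|$ are therefore
comparable. Either $\Phi=0$, or $\Psi=\Phi/a$ solves \eqref{IFT} and lies
within $C\delta_0$ of $\nb_{k_0}$. Local uniqueness finishes the proof.
\end{proof}

\section{The nanopteron equation}\label{NE}

Everything in this section remains true with $q/2$ in place of $q$.

\subsection{Function spaces}
For integers $r\ge0$, let $H^r_q$ be the Hilbert space of symmetric $f$ with
$\cosh(qX)f\in H^r(\R)$. Since $\hat f(\cdot\pm iq)$ is the transform of
$e^{\pm qX}f$, we may take as its norm
\begin{equation}\label{norm}
\|f\|_{r,q}^2:=\sum_\pm\int_\R\jap{K}^{2r}|\hat f(K\pm iq)|^2\,dK,
\qquad \jap K:=\sqrt{1+K^2}.
\end{equation}
We have $\|fg\|_{r,q}\le C_r\|f\|_{r,q}\|g\|_{W^{r,\infty}}$, and $H^r_q$ is an
algebra when $r\ge1$. Because $q<\alpha^{-1/2}$, the profile $\sigmab$ lies in
every $H^r_q$, and $M_0:H^r_q\to H^{r+2}_q$ is bounded.

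We use the Paley-Wiener theorem \cite[Chapter I]{PW} in this form. A function
on the strip $|\Im K|<q$ is the transform of some $f$ with $e^{q|X|}f\in L^2$
if and only if it is holomorphic and its $L^2$ norms on horizontal lines are
bounded. Its $L^2$ boundary values are then the transforms of $e^{\pm qX}f$.

\subsection{Beale's ansatz and the solvability condition}
Put $\theta=u+\phi^a_\ep$ with $u\in H^1_q$. Because $\phi^a_\ep$ solves
\eqref{tw}, $\theta$ does so if and only if
\begin{equation}\label{core}
\Lep u=\ep^2L(\ep D)\big(u^2+2u\phi^a_\ep\big).
\end{equation}
The obstruction to inverting $\Lep$ is the functional
\[
\iota_\ep[h]:=\int_\R h\cdot\nu_\ep\,dX=2\,\eb(k_\ep)^*\hat h(K_\ep).
\]
The second equality holds because $\eb(k_\ep)$ and $\hat h(K_\ep)$ both lie in
$V$. Integrating by parts $r$ times gives
\begin{equation}\label{RL}
|\iota_\ep[h]|\le C_r\ep^r\|h\|_{r,q}.
\end{equation}

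\begin{lemma}\label{linear}
Let $\ep$ be small, $r\ge1$, $f\in H^r_q$, $g\in H^{r-1}_q$ and $h=f+g$. The
equation $\Lep v=\ep^2L(\ep D)h$ has a solution $v\in H^r_q$ if and only if
$\iota_\ep[h]=0$. The solution, which we denote by $M_\ep h$, is then unique,
and
\begin{equation}\label{key}
\|M_\ep(f+g)-M_0f\|_{r,q}\le C\big(\ep\|f\|_{r,q}+\|g\|_{r-1,q}\big).
\end{equation}
\end{lemma}

\begin{proof}
The equation says that $\hat v=M_\ep\hat h$ almost everywhere on $\R$, which
gives uniqueness. For real $K$ near $K_\ep$, the spectral decomposition of $L$
shows that $M_\ep(K)$ is the sum of a bounded matrix and
$\ep^2\lambda_+\xi_+^{-1}\eb\eb^*$, evaluated at $\ep K$. So the singularity of
$M_\ep\hat h$ at $K_\ep$ is removable if and only if $\iota_\ep[h]=0$. By
conjugation the same is true at $-K_\ep$. The condition is necessary because
$\hat v$ must be continuous.

If the condition holds, Lemma \ref{symbol} and the Paley-Wiener theorem show
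that $M_\ep\hat h$ is the transform of some $v\in H^0_q$. On the lines
$\Im K=\pm q$,
\[
\hat v-M_0\hat f=(M_\ep-M_0)\hat f+M_\ep\hat g .
\]
Now \eqref{lines} and \eqref{norm} give $v\in H^r_q$ and \eqref{key}.
\end{proof}

Only the sum $f+g$ has to satisfy the solvability condition. This is what lets
\eqref{key} treat the terms $u^2$ and $2u\phi^a_\ep$ differently.

\subsection{The final equation}
We will show that for every $u$ near $\sigmab$ there is exactly one small
$a=a(u)$ with
\begin{equation}\label{select}
\iota_\ep\big[u^2+2u\phi^a_\ep\big]=0 .
\end{equation}
By Lemma \ref{linear}, \eqref{core} then holds for a small $a$ if and only if
$a=a(u)$ and
\begin{equation}\label{perturbed}
u=M_0u^2+\E(u),\qquad\text{where}\quad
\E(u):=M_\ep\big(u^2+2u\phi_\ep^{a(u)}\big)-M_0u^2 .
\end{equation}

\begin{lemma}\label{KdV}
The operator $\A\eta:=\eta-2M_0(\sigmab\eta)$ is invertible on $H^1_q$.
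\end{lemma}

\begin{proof}
Multiplication by $\sigma$ is compact from $H^1_q$ to $H^0_q$, by Rellich's
theorem and the decay of $\sigma$. So $\A-I$ is compact, and it is enough to
show that $\A$ is injective. If $\A\eta=0$, then $\eta$ takes values in the
range of $P$. Thus $\eta=(\zeta,\zeta)$, where $\zeta$ is even and
$\alpha\zeta''-\zeta+2c_w^2\sigma\zeta=0$. The function $\sigma'$ solves the
same equation. The Wronskian $\zeta\sigma''-\zeta'\sigma'$ is constant and
integrable, hence zero. At $X=0$ this gives $\zeta(0)=0$. Since also
$\zeta'(0)=0$, we have $\zeta=0$.
\end{proof}

With $u=\sigmab+\eta$, equation \eqref{perturbed} is therefore the same as
\begin{equation}\label{fixed}
\eta=\N(\eta):=\A^{-1}\big(M_0\eta^2+\E(\sigmab+\eta)\big).
\end{equation}

\section{Existence/uniqueness/regularity/size}\label{EU}

\subsection{Key estimates}
The following is proved in Section \ref{KP}.

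\begin{proposition}\label{estimates}
There is $\delta_1\in(0,a_0]$ such that the following hold for all small $\ep$
and all $u,\tilde u$ within distance $\delta_1$ of $\sigmab$ in $H^1_q$.
\begin{enumerate}[(i)]
\item Equation \eqref{select} has exactly one solution $a=a(u)$ in
$[-\delta_1,\delta_1]$, and $|a(u)|\le C|\iota_\ep[u^2]|$.
\item $\|\E(u)\|_{1,q}\le C\ep$.
\item $\|\E(u)-\E(\tilde u)\|_{1,q/2}\le C\ep\|u-\tilde u\|_{1,q/2}$.
\end{enumerate}
\end{proposition}

\subsection{Existence}
For $\delta_2\le\delta_1$, let $B:=\{\eta\in H^1_q:\|\eta\|_{1,q}\le\delta_2\}$.
This ball is weakly compact in $H^1_q$. It is therefore closed in $H^1_{q/2}$,
and complete in the metric of that space. For $\eta,\tilde\eta\in B$,
Proposition \ref{estimates} and Lemma \ref{KdV} give
\[
\|\N(\eta)\|_{1,q}\le C\big(\delta_2\|\eta\|_{1,q}+\ep\big),\qquad
\|\N(\eta)-\N(\tilde\eta)\|_{1,q/2}
\le C(\delta_2+\ep)\|\eta-\tilde\eta\|_{1,q/2}.
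\]
Fix $\delta_2$ with $C\delta_2\le1/4$, and then let $\ep$ be small. The map
$\N$ sends $B$ to itself and is a contraction. It has exactly one fixed point
$\eta_\ep\in B$, and the first inequality shows that
$\|\eta_\ep\|_{1,q}\le2C\ep$. Put $u_\ep:=\sigmab+\eta_\ep$ and
$a_\ep:=a(u_\ep)$. Then $u_\ep+\phi^{a_\ep}_\ep$ solves \eqref{tw}.

\subsection{Uniqueness}
Suppose that $\sigmab+\eta+\phi^a_\ep$ solves \eqref{tw}, with $\eta\in B$ and
$|a|\le\delta_1$. Then $a=a(\sigmab+\eta)$ and $\eta=\N(\eta)$, so
$(\eta,a)=(\eta_\ep,a_\ep)$.

The ripple need not be assumed to belong to our family. Suppose that
$\sigmab+\eta+\Phi(\omega X/\ep)$ solves \eqref{tw}, with $\eta\in B$ and
$\Phi\in H^2_\per$. The terms of \eqref{tw} that involve only $\Phi$ form a
periodic distribution, and the others lie in $H^{-1}(\R)$. A periodic element
of $H^{-1}(\R)$ is zero, so $\Phi(\omega X/\ep)$ solves \eqref{tw} by itself.
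If \eqref{mean} holds and $\|\Phi\|_{H^2_\per}+|\omega-k_0|$ is small, Theorem
\ref{periodic}(iii) returns us to the previous case.

\subsection{Regularity and the size of the ripple}
Write $u=u_\ep$ and $\phi=\phi_\ep^{a_\ep}$. Suppose that
$\|u\|_{r,q}\le C_r$, as we know for $r=1$. Proposition \ref{estimates}(i) and
\eqref{RL} give $|a_\ep|\le C_r\ep^r$, so $\|\phi\|_{W^{r,\infty}}\le C_r$ by
Theorem \ref{periodic}(i). Since $u=M_\ep(u^2+2u\phi)$, estimate \eqref{key}
with $f=0$ gives
\[
\|u\|_{r+1,q}\le C\|u^2+2u\phi\|_{r,q}\le C_{r+1}.
\]
By induction, $\|u\|_{r,q}\le C_r$ and $|a_\ep|\le C_r\ep^r$ for all $r$.

In particular $\|\phi\|_{W^{r,\infty}}\le C_r\ep$ for all $r$. So \eqref{key},
now with $f=u^2$ and $g=2u\phi$, gives $\|\E(u)\|_{r,q}\le C_r\ep$ for all $r$.
From $\eta_\ep=M_0((u+\sigmab)\eta_\ep)+\E(u)$ we get
$\|\eta_\ep\|_{r+1,q}\le C_r(\|\eta_\ep\|_{r,q}+\ep)$. Hence
$\|\eta_\ep\|_{r,q}\le C_r\ep$ for all $r$.

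\subsection{The main result}
These arguments establish the following.

\begin{theorem}\label{main}
Let $w>1$ and $0<q<\alpha^{-1/2}$. There are $\bar\ep,\delta>0$ and constants
$C_r$ such that the following hold for all $\ep\in(0,\bar\ep)$.
\begin{enumerate}[(i)]
\item There are $\eta_\ep\in\bigcap_rH^r_q$ and $a_\ep\in[-a_0,a_0]$ such that
$\sigmab+\eta_\ep+\phi^{a_\ep}_\ep$ solves \eqref{tw}.
\item For all $r\ge0$, $\|\eta_\ep\|_{r,q}\le C_r\ep$ and
$|a_\ep|\le C_r\ep^r$.
\item No other pair $(\eta,a)$ with $\|\eta\|_{1,q}+|a|\le\delta$ gives a
solution. Moreover, there is no other solution of the form
$\sigmab+\eta+\Phi(\omega X/\ep)$ with $\Phi$ satisfying \eqref{mean} and
$\|\eta\|_{1,q}+\|\Phi\|_{H^2_\per}+|\omega-k_0|\le\delta$.
\end{enumerate}
\end{theorem}

Now undo the scaling, and note that \eqref{tw} depends on $c$ only through
$c^2$.

\begin{cor}\label{descaled}
For $\ep\in(0,\bar\ep)$ and $c=\pm\sqrt{c_w^2+\ep^2}$, the lattice
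\eqref{lattice} has a solution
\[
r_j(t)=\frac{3\ep^2}{2c_w^2}\sech^2\Big(\frac{\ep(j-ct)}{2\sqrt\alpha}\Big)
+v_j(\ep(j-ct))+p_j(j-ct),
\]
where $v_j$ and $p_j$ depend on $j$ only through its parity. The functions
$p_j$ have period $2\pi/\omega^{a_\ep}_\ep$, which lies in a compact subset of
$(0,\infty)$ independent of $\ep$. For all $r\ge0$,
\[
\|\cosh(q\,\cdot)v_j\|_{H^r}\le C_r\ep^3\qquad\text{and}\qquad
\|p_j\|_{W^{r,\infty}}\le C_r\ep^r .
\]
\end{cor}

Since $|c|-c_w$ is comparable to $\ep^2$, Theorem \ref{informal} follows.

\begin{remark}
In \cite{FW} the precise theorem is stated for the diagonal variables
$J(\ep D)^{-1}\theta$, where
\[
J=\gamma\begin{bmatrix}\beta&\beta\\ \varrho&-\varrho\end{bmatrix},\qquad
\varrho(k)=\sqrt{\beta(k)\beta(-k)} .
\]
The scalar $\gamma$ must satisfy $\gamma(0)=2$,
$\gamma(-k)=\overline{\gamma(k)}$ and
$\gamma(-k)\beta(-k)=\gamma(k)\varrho(k)$ on $\R$, with $\gamma^{\pm1}$ bounded
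and holomorphic in a strip.\footnote{One may take
$\gamma=2\sqrt{\varrho/\beta}$. The particular $\gamma$ printed in the 2015
preprint of \cite{FW} vanishes at $k=\pi$. We have also corrected misprints
there in the constants of the $\sech^2$ profile. Ours agree with \cite{DS}.}
For small $\ep$ the multipliers $J(\ep D)^{\pm1}$ are then uniformly bounded on
the weighted and periodic Sobolev spaces. They exchange symmetric functions
with (even, odd) pairs, and \eqref{tw} and \eqref{mean} with the system of
\cite{FW}. Since $J(\ep K)^{-1}-J(0)^{-1}=O(\ep|K|)$, the image of $\sigmab$ is
$(\sigma/(2+2w),0)$ up to $O(\ep)$ in every weighted norm. The amplitude used
in \cite{FW} is the optical component of the first Fourier mode, which is our
$a$ times a factor bounded away from zero and infinity. Theorem
\ref{periodic}(iii) identifies the two families of small ripples. So all three
parts of Theorem \ref{main} carry over to those variables.
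\end{remark}

\section{The proof of Proposition \ref{estimates}}\label{KP}

\subsection{The amplitude}
Let $G(u,a):=\iota_\ep[u^2+2u\phi^a_\ep]$. If $\|u-\sigmab\|_{1,q}\le\delta_1$
and $|a|\le\delta_1$, then Theorem \ref{periodic}(ii) gives
\[
\partial_aG(u,a)=2\iota_\ep[u\,\partial_a\phi^a_\ep]
=2\int_\R\sigma|\nu_\ep|^2\,dX+O(\delta_1).
\]
The function $|\nu_\ep|^2$ is $2$ plus a bounded sinusoid of frequency $2K_\ep$,
so the integral tends to $2\int\sigma>0$ as $\ep\to0$. We may thus fix
$\delta_1$ so that, for all small $\ep$,
\begin{equation}\label{monotone}
\partial_aG(u,a)\ge\int_\R\sigma\,dX>0 .
\end{equation}
By \eqref{RL}, $G(u,0)=\iota_\ep[u^2]=O(\ep)$. For small $\ep$, then,
$G(u,\cdot)$ has exactly one zero in $[-\delta_1,\delta_1]$, and
\begin{equation}\label{a small}
|a(u)|\le C|\iota_\ep[u^2]|\le C\ep .
\end{equation}
This is (i).

\subsection{The mapping estimate}
Apply \eqref{key} with $r=1$, $f=u^2$ and $g=2u\phi_\ep^{a(u)}$. Since
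$\|g\|_{0,q}\le C|a(u)|\le C\ep$, we obtain (ii).

\subsection{The Lipschitz estimate}
Write $a=a(u)$, $\tilde a=a(\tilde u)$ and $d=\|u-\tilde u\|_{1,q/2}$. Both
$G(u,a)$ and $G(\tilde u,\tilde a)$ vanish. So \eqref{monotone}, \eqref{RL} and
\eqref{a small} give
\[
|a-\tilde a|\le C|G(u,\tilde a)-G(\tilde u,\tilde a)|
\le C(\ep+|\tilde a|)d\le C\ep d .
\]
Next, $\E(u)-\E(\tilde u)=M_\ep(f+g)-M_0f$, where
\[
f=u^2-\tilde u^2,\qquad
g=2(u-\tilde u)\phi^a_\ep+2\tilde u(\phi^a_\ep-\phi^{\tilde a}_\ep),\qquad
\iota_\ep[f+g]=0 .
\]
We have $\|f\|_{1,q/2}\le Cd$. By Theorem \ref{periodic}(ii),
$|\phi^a_\ep-\phi^{\tilde a}_\ep|\le C|a-\tilde a|(1+|X|)$. The extra decay of
$\tilde u$ absorbs the factor $1+|X|$, which is the only reason for using two
weights. Thus
\[
\|g\|_{0,q/2}\le C|a|d+C|a-\tilde a|\,\|\tilde u\|_{0,q}\le C\ep d .
\]
Estimate \eqref{key} with weight $q/2$ gives (iii). \qed

\section{Analysis of the symbols}\label{SY}

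\begin{proof}[Proof of Lemma \ref{dispersion}]
For real $k$ we have $\beta(k)=(1+w)\cos k+i(w-1)\sin k$. Hence
$|\beta|^2=(1+w)^2-4w\sin^2k$ and $|\beta|\ge(1+w)|\cos k|$. For $k>0$ this
gives
\[
|\lambda_\pm'(k)|=\frac{4w|\sin k\cos k|}{|\beta(k)|}\le2c_w^2|\sin k|<2c^2k ,
\]
so $\xi_\pm'(k)>0$. The remaining claims follow from $\xi_-(0)=0$,
$\xi_+(0)<0$, $\xi_+(k)\to\infty$ and the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{symbol}]
Let $|\Im K|\le q$ and $k=\ep K$. Since $\alpha q^2<1$, taking real parts shows
that $|1+\alpha K^2|\ge(1+|K|^2)/C$.

\textbf{Small $k$.} We have $c_w^2L(0)=4w(I-P)$ and
$c_w^4-4w/3=-2(1+w)\alpha$. Taylor expansion of \eqref{ND def} therefore gives
$N(k)=-4wP+O(|k|+\ep^2)$ and
\begin{align*}
\Delta(k)&=-2(1+w)(\ep^2+\alpha k^2)+O(\ep^2|k|^2+|k|^4)\\
&=-2(1+w)\ep^2(1+\alpha K^2)\big(1+O(|k|^2)\big).
\end{align*}
Fix $\rho\in(0,k_0/2)$ so small that the last $O(|k|^2)$ term has modulus at
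most $1/2$ for $|k|\le\rho$. In that region $M_\ep$ has no poles, and
\[
M_\ep(K)=\frac{c_w^2P+O(\ep(1+|K|))}{1+\alpha K^2}.
\]
Both bounds in \eqref{lines} follow there.

\textbf{All other $k$.} The function $Q(k):=\Delta(k)/(k^2-k_\ep^2)$ is entire
in $k$ and, by Cauchy's formula, jointly continuous in $(\ep,k)$. It tends to
$c^4$ as $k\to\infty$ in $|\Im k|\le1$, uniformly for small $\ep$. By Lemma
\ref{dispersion}, at $\ep=0$ it has no real zero except $k=0$. By compactness,
$|Q(k)|\ge1/C$ when $|k|\ge\rho$, $|\Im k|\le\ep q$ and $\ep$ is small. Since
$N$ is bounded there,
\[
|M_\ep(K)|\le\frac{C}{|K-K_\ep|\,|K+K_\ep|}\qquad\text{for }|K|\ge\rho/\ep .
\]
This proves the claims about poles and boundedness. On the lines $\Im K=\pm q$,
both factors in the denominator are at least $q$ and one is at least $|K|$. So
$|M_\ep(K)|\le C/|K|\le C\ep$. Since $|M_0(K)|\le C\ep^2$ in this region,
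\eqref{lines} follows.
\end{proof}

\section{Conclusions/Questions}\label{CQ}

Faver and Wright expected their ripple to be exponentially small, and this is
raised again as Question 2 of \cite{FH}. Bounds of this kind have been obtained
by working with functions analytic in a strip, for water waves and model
equations \cite{SS,Lo,Fa26} and for the phase-shifted lattice waves of
\cite{FH}. For the wave of Theorem \ref{main}, one follows from \eqref{lines}
by means of a truncated exponential weight, in the manner of Agmon \cite{Ag}.

\begin{proposition}
There is $b_*>0$ such that $|a_\ep|\le Ce^{-b_*/\ep}$ for all small $\ep$.
\end{proposition}

\begin{proof}
Write $u=u_\ep$ and $\phi=\phi_\ep^{a_\ep}$. For $0\le b\le\pi/(4q)$, let
$W(K):=\exp(b\min\{|K|,K_\ep\})$. Let $\|f\|_*$ be the norm \eqref{norm} with
$\jap K^{r}$ replaced by $\jap KW(K)$, and put $Y(b):=\|u\|_*$. Since $W$ is
bounded, $Y$ is finite and continuous. For real $K,K'$ we have
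\[
W(K)\le W(K')W(K-K'),\qquad
\jap K\le\jap{K'}+\jap{K-K'}\le2\jap{K'}\jap{K-K'} .
\]

On $\R$, $\hat f$ is a constant times the convolution of
$\hat f(\cdot+iq)+\hat f(\cdot-iq)$ with $\sech(\pi K/(2q))$. The product of
this kernel with $\jap KW$ is bounded in $L^1\cap L^2$, uniformly in $b$ and
$\ep$. By Young's inequality, the $L^2(\R)$ and $L^\infty(\R)$ norms of
$\jap KW\hat f$ are at most $C\|f\|_*$. Next,
$\hat{u^2}(\cdot\pm iq)=(2\pi)^{-1}\hat u(\cdot\pm iq)*\hat u$, so the Young
and Cauchy-Schwarz inequalities give $\|u^2\|_*\le CY^2$. By \eqref{a small},
\begin{equation}\label{exp}
|a_\ep|\le C|\hat{u^2}(K_\ep)|\le C\ep e^{-bK_\ep}Y^2 .
\end{equation}

Now estimate $\hat u=M_\ep\hat{u^2}+2M_\ep\hat{u\phi}$ on the lines
$\Im K=\pm q$, using the second bound in \eqref{lines}. The last term
contributes at most
$Ce^{bK_\ep}\|u\phi\|_{0,q}\le Ce^{bK_\ep}|a_\ep|\le C\ep Y^2$ to $Y$. For any
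$R\ge1$, the first term contributes at most $Ce^{bR}$ from $|\Re K|\le R$ and
$CY^2/R$ from $|\Re K|>R$. So, with $C_0$ independent of $b$, $R$ and $\ep$,
\[
Y(0)\le C_0,\qquad Y(b)\le C_0\big(e^{bR}+(R^{-1}+\ep)Y(b)^2\big).
\]
Fix $R\ge\max\{1,4q/\pi\}$ so that $16C_0^2(R^{-1}+\ep)<1$ for small $\ep$.
Then $Y(b)$ cannot equal $4C_0$ for $0\le b\le1/R$. By continuity
$Y(1/R)<4C_0$, and \eqref{exp} with $b=1/R$ completes the proof.
\end{proof}

The argument gives no lower bound on $|a_\ep|$, and so it does not decide
whether the ripple of this particular wave can vanish. Theorem \ref{main}(iii)
allows any exponential rate $q\in(0,\alpha^{-1/2})$, but $\bar\ep$ and $\delta$
depend on $q$. We have not proved uniqueness among cores that are merely square
integrable, which was conjectured in \cite{FW}.

\end{document}
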